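\documentclass[11pt,reqno]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of homogenization for stable-like processes]
{A short proof of homogenization for symmetric stable-like processes
in a stationary ergodic medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Chen, Kumagai and Wang on almost
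sure resolvent convergence for symmetric stable-like Dirichlet forms with
degenerate and unbounded ergodic coefficients. Compactness follows from one
convolution estimate, and convergence on the whole space from a comparison of
total masses. The argument also weakens the hypotheses: no negative moment is
needed, and the assumptions of a moment of some order $p>1$ are replaced by
first moments.

\medskip
\noindent\textbf{Keywords:} stochastic homogenization; non-local Dirichlet form;
stable-like process; degenerate coefficient

\medskip
\noindent\textbf{MSC 2020:} 60G52; 60J46; 60J76; 35B27.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Background}

Stochastic homogenization of second order operators in divergence form goes back
to Kozlov \cite{Koz} and to Papanicolaou and Varadhan \cite{PV}. There the
effective coefficient is determined by a corrector. For symmetric jump operators
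of order $\alpha<2$ it is simply an average. Kassmann, Piatnitski and Zhizhina
\cite{KPZ} proved this for periodic coefficients and for certain ergodic ones,
bounded between two positive constants. Under the same bounds, Bellido and
Evgrafov \cite{BE} showed that non-local $H$-convergence is equivalent to
weak-$*$ convergence of the coefficients. Flegel and Heida \cite{FH} treated
lattice models in two-parameter ergodic environments under moment conditions.

Chen, Chen, Kumagai and Wang \cite{CCKW} (see also their survey \cite{CCKW2})
obtained a homogenization theorem in which both the coefficient and the
symmetrizing measure may be degenerate and unbounded, the jumps may be confined
to a cone, and the coefficient is stationary only under simultaneous shifts of
its two variables. The later work known to us does not cover this generality.
Chen and Yin \cite{CY} adapt the method of \cite{CCKW} to include a drift, with
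coefficients bounded below. Jin, Huo, Ma and Zhang \cite{JHMZ} allow more general
singular kernels, with coefficients bounded above and below. Kim, Nowak and
Weidner \cite{KNW} obtain sharp rates by comparing bilinear forms directly, in
the uniformly elliptic periodic case.

The purpose of this paper is to prove the main theorems of \cite{CCKW} by a short
argument that uses only textbook facts. All comparisons with \cite{CCKW}, and all
statement numbers, refer to its arXiv version of March 2020.

\subsection{Setting}

Let $d\ge1$ and $\alpha\in(0,2)$. Let $\{\tau_x\}_{x\in\R^d}$ be a jointly
measurable, measure preserving and ergodic action of $\R^d$ on a probability
space $(\Omega,\mathcal A,\Pp)$. Fix a Borel set $\Gamma\subset\R^d$ with
non-empty interior such that $r\Gamma=\Gamma$ for all real $r\ne0$, and put
\[
 J(z):=|z|^{-d-\alpha}\I_\Gamma(z),\qquad z\neq 0 .
\]
The medium consists of a random variable $\mu\ge0$, with $\Ee[\mu]=1$ and
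$\mu(\tau_x\w)>0$ for a.e.\ $x$, and of a measurable coefficient $\kappa\ge0$ with
\[
 \kappa(x,y;\w)=\kappa(y,x;\w),\qquad \kappa(x+z,y+z;\w)=\kappa(x,y;\tau_z\w).
\]
For $\e\in(0,1]$, a random variable $F$ and a function $u$ on $\R^d$, write
\[
 F_\e(x):=F(\tau_{x/\e}\w),\qquad \kappa_\e(x,y):=\kappa(x/\e,y/\e;\w),\qquad
 Du(x,y):=u(x)-u(y).
\]
Given a bounded even function $K\ge0$, consider the forms
\[
 \E^\e(u,v):=\frac12\iint Du\,Dv\,\kappa_\e(x,y)J(x-y)\,dx\,dy,\qquad
 \E^K(u,v):=\frac12\iint Du\,Dv\,(KJ)(x-y)\,dx\,dy .
\]
Under the assumptions below they are a.s.\ finite on $C_c^1(\R^d)$; see
\eqref{e:carre}. Closing them from $C_c^1(\R^d)$ gives regular Dirichlet forms
$(\E^\e,\F^\e)$ on $L^2(\R^d;\mu_\e\,dx)$ and $(\E^K,\F^K)$ on $L^2(\R^d;dx)$.
We denote their resolvents by $U^\e_\lambda$ and $U^K_\lambda$. If $X$ is the
process associated with $\E^1$, then $\E^\e$ corresponds to
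$(\e X_{t/\e^\alpha})_{t\ge0}$.

For locally integrable functions on $\R^m$, the notation $a_\e\wto a$ means weak
convergence in $L^1_{loc}$ as $\e\to0$; that is, $\int ha_\e\to\int ha$ for every
$h$ in the space $B_c(\R^m)$ of bounded Borel functions with compact support.

\subsection{Main results}

As in \cite{CCKW}, two types of coefficient are considered.

\subsubsection{Coefficients of summation form}
Assumption {\bf(A)} has two parts.

\medskip\noindent{\bf(A1)} {\it Almost surely,
$\kappa(x,y;\w)=\nu(y-x;\tau_x\w)+\nu(x-y;\tau_y\w)$ for all $x,y$, where
$\nu:\R^d\times\Omega\to[0,\infty)$ is measurable and has the following properties.
\begin{itemize}
\item[(i)] There are $l>0$ and constants $C_1(n)$ such that, for all $n\ge1$ and
$x,z_1,z_2\in\R^d$,
\begin{equation}\label{e:mix}
 \big|{\rm Cov}\big(\nu(z_1;\cdot)\wedge n,\ \nu(z_2;\tau_x\,\cdot)\wedge n\big)\big|
 \le C_1(n)\,(1\wedge|x|^{-l}).
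\end{equation}
\item[(ii)] $\Ee[\nu(z/\e;\cdot)]\wto\bar\nu(z)$ on $\R^d$ for some function $\bar\nu\ge0$.
\end{itemize}}

\noindent{\bf(A2*)} {\it There are random variables $0\le\Lambda_1\le\Lambda_2$, with
$\Pp(\Lambda_1>0)=1$ and $\Ee[\Lambda_2]<\infty$, such that almost surely
\[
 \Lambda_1(\tau_x\w)+\Lambda_1(\tau_y\w)\le\kappa(x,y;\w)\le
 \Lambda_2(\tau_x\w)+\Lambda_2(\tau_y\w)\quad\text{for all }x,y.
\]}

\begin{theorem}\label{T:A}
Assume {\bf(A)}, and let $K(z):=\bar\nu(z)+\bar\nu(-z)$. There is a set $\Omega_0$
of probability one such that, for all $\w\in\Omega_0$, $\lambda>0$,
$f\in C_c(\R^d)$, $r>0$ and $q\in[1,\infty)$,
\begin{equation}\label{e:main}
 \lim_{\e\to0}\|U^\e_\lambda f-U^K_\lambda f\|_{L^q(B(0,r);dx)}=0
 \quad\text{and}\quad
 \lim_{\e\to0}\|U^\e_\lambda f-U^K_\lambda f\|_{L^q(\R^d;\mu_\e dx)}=0 .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.3]{CCKW}, which gives the first limit for $q=1$ and
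the second for $q=2$ under the further assumption that
$\Ee[\Lambda_1^{-1}+\Lambda_2^p+\mu^p]<\infty$ for some $p>1$.

\subsubsection{Coefficients of product form}
Assumption {\bf(B)} involves no mixing condition.

\medskip\noindent{\bf(B1)} {\it There are random variables $\nu_1,\nu_2\ge0$ such that
almost surely
\[
 \kappa(x,y;\w)=\nu_1(\tau_x\w)\nu_2(\tau_y\w)+\nu_1(\tau_y\w)\nu_2(\tau_x\w)
 \quad\text{for all }x,y.
\]}

\noindent{\bf(B2*)} {\it There are random variables $0\le\Lambda_1\le\Lambda_2$, with
$\Pp(\Lambda_1>0)=1$ and $\Ee[\Lambda_2^2]<\infty$, such that almost surely
\[
 \Lambda_1(\tau_x\w)\Lambda_1(\tau_y\w)\le\kappa(x,y;\w)\le
 \Lambda_2(\tau_x\w)\Lambda_2(\tau_y\w)\quad\text{for all }x,y.
\]}

\begin{theorem}\label{T:B}
Assume {\bf(B)}. Then $\nu_1$ and $\nu_2$ are integrable, and the assertion of
Theorem $\ref{T:A}$ is valid with $K:=2\,\Ee[\nu_1]\,\Ee[\nu_2]$.
\end{theorem}

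This contains \cite[Theorem 1.6]{CCKW}, where $\Ee[\Lambda_1^{-1}+\mu^p]<\infty$
is also assumed. The factor $2$ is missing from the statement there; the case
$\nu_1=\nu_2=1$, in which $\kappa\equiv2$, shows that it is needed.

\subsection{Comments on the results and their proof}

We keep the outline of \cite{KPZ,CCKW}: extract a convergent subsequence of
resolvents, and identify its limit after cutting off the short and the long jumps.
The three steps that take most of the work in \cite{CCKW} are replaced as follows.

\smallskip
(1) \emph{Compactness.} In \cite[Section 3.2]{CCKW}, translates are estimated by
chaining jumps inside the cone and applying H\"older's inequality with
$\Lambda_1^{-1}$, separately for the two types of coefficient. We compare a
function with its convolution against a mollifier supported in the cone. This
device is familiar for deterministic kernels; see Jarohs and Weth
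\cite[Section 2]{JW}. Since resolvents are bounded, the points where the medium is
nearly degenerate can be discarded, at a cost proportional to their density.
In particular the negative moment condition, which was expected in
\cite[Section 1.4]{CCKW} to be optimal, can be dropped.

\smallskip
(2) \emph{Convergence on the whole space.} The proof in \cite[Section 2.2]{CCKW}
goes through a Nash inequality for the cone, on- and off-diagonal heat kernel
bounds, and an approximation in the energy norm. We compare total masses, as in
Scheff\'e's lemma \cite{Sch}; this is the single line \eqref{e:scheffe}. The decay
of $U^K_\lambda f$ that it requires comes from an explicit supersolution, of the
kind used for the fractional Laplacian by Bonforte and V\'azquez \cite{BV}.

\smallskip
(3) \emph{Averaging of the coefficient.} As in \cite[Section 3.1]{CCKW}, we
truncate $\nu$ and estimate a variance. Here the variance is one integral, with no
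decomposition into blocks, and it is summed along a polynomial sequence of scales,
as in classical strong laws for weakly correlated variables (see \cite{Ly}).
The truncation error is dominated by a stationary field of small mean. This removes
the maximal inequality \cite[Proposition 3.2]{CCKW} and the moment of order $p>1$
from the argument.

\subsection{Example}

\begin{example}
Let $\lambda_1,\lambda_2$ be strictly positive random variables with
$\Ee[\lambda_2^2]<\infty$ and $Z:=\Ee[\lambda_2/\lambda_1]<\infty$. The operator
\[
 \LL^\e g(x)={\rm p.v.}\int (g(y)-g(x))\,\lambda_1(\tau_{x/\e}\w)\,
 \lambda_2(\tau_{y/\e}\w)\,J(x-y)\,dy
\]
corresponds to $\mu=\lambda_2/(Z\lambda_1)$ and $\nu_1=\nu_2=\lambda_2/\sqrt{2Z}$.
Assumption {\bf(B)} holds with $\Lambda_1=\Lambda_2=\lambda_2/\sqrt Z$, so
\eqref{e:main} holds with $K=(\Ee[\lambda_2])^2/Z$. This extends
\cite[Example 1.7]{CCKW}. One may take, for instance,
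$\lambda_1=\lambda_2=e^{-1/V}$ with $V$ uniform on $(0,1)$, which has no finite
negative moment.
\end{example}

\subsection{Organization of the paper}

Section \ref{S:2} proves \eqref{e:main} under a general assumption {\bf(W)}.
Section \ref{S:3} deduces {\bf(W)} from each of {\bf(A)} and {\bf(B)}.

\subsection{Notations}

We write $B_r:=B(0,r)$, and $C_b^2$ for the $C^2$ functions on $\R^d$ that are
bounded together with their first two derivatives. Integrals are over the whole
space and against Lebesgue measure unless indicated otherwise. Constants $C$ may
change from line to line and may depend on $\w$, but never on $\e$. All tails are
measured by the integrable weight
\[
 \phi(x):=(1+|x|^2)^{-(d+\alpha)/2}.
\]

\section{Homogenization from weak convergence of the coefficients}\label{S:2}

\noindent{\bf Assumption (W).}
{\it\begin{itemize}
\item[\bf(W1)] There are random variables $\theta,\Theta\ge0$, with $\Pp(\theta>0)=1$
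and $\Ee[\Theta]<\infty$, such that almost surely
\[
 \theta(\tau_x\w)\wedge\theta(\tau_y\w)\le\kappa(x,y;\w)\le
 \Theta(\tau_x\w)+\Theta(\tau_y\w)\quad\text{for all }x,y.
\]
\item[\bf(W2)] There is a bounded even function $K\ge0$ such that almost surely
$\kappa_\e(x,y)\wto K(x-y)$ on $\R^{2d}$.
\end{itemize}}

\begin{theorem}\label{T:W}
Under {\bf(W)}, the assertion of Theorem $\ref{T:A}$ is valid with the function $K$
of {\bf(W2)}.
\end{theorem}

We rely on four classical facts.

\begin{itemize}
\item[(F1)] \emph{Birkhoff's theorem} \cite[Theorem 7.2]{JKO}. If $\Ee|F|<\infty$,
then almost surely $F_\e\wto\Ee[F]$ on $\R^d$.

\item[(F2)] If $a_n\wto a$, and the functions $h_n$ are uniformly bounded, vanish
outside a fixed compact set and converge a.e.\ to $h$, then
$\int h_na_n\to\int ha$. Indeed, $\{a_n\}$ is uniformly integrable on that set by
the Dunford--Pettis theorem, so $\int(h_n-h)a_n\to0$ by Egorov's theorem.

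\item[(F3)] The operator $\lambda U^\e_\lambda$ is symmetric and sub-Markovian.
It therefore preserves positivity and is a contraction in $L^\infty$ and in
$L^1(\mu_\e dx)$. For $f\in C_c(\R^d)$, the function $u_\e=U^\e_\lambda f$ lies in
$\F^\e$ and satisfies
\begin{equation}\label{e:weak}
 \E^\e(u_\e,g)+\lambda\int u_\e\, g\,\mu_\e=\int fg\,\mu_\e,\qquad g\in\F^\e .
\end{equation}
See \cite[Sections 1.3 and 1.4]{FOT}.

\item[(F4)] $(\E^K,\F^K)$ is the Dirichlet form of the symmetric pure jump L\'evy
process with L\'evy measure $KJ\,dz$ \cite[Example 1.4.1]{FOT}. Hence
$\lambda U^K_\lambda$ is convolution with a probability measure, and Dynkin's
formula gives
\begin{equation}\label{e:dynkin}
 U^K_\lambda(\lambda-\LL)g=g,\qquad g\in C_b^2,
\end{equation}
where $\LL g(x):=\frac12\int\big(g(x+z)+g(x-z)-2g(x)\big)K(z)J(z)\,dz$.
\end{itemize}

We first extend (F1) to varying test functions that decay like $\phi$.

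\begin{lemma}\label{L:erg}
Let $F\ge0$ be integrable, and let $\w$ be such that $F_\e\wto\Ee[F]$. If
$\e_n\to0$, $h_n\to h$ a.e.\ and $\sup_n|h_n|\le C\phi$, then
$\int h_nF_{\e_n}\to\Ee[F]\int h$.
\end{lemma}

\begin{proof}
The quantity $r^{-d}\int_{B_r}F(\tau_x\w)\,dx=\int_{B_1}F_{1/r}$ converges as
$r\to\infty$, so it is bounded by some $M$ for $r\ge1$. By scaling,
$\int_{B_r}F_\e\le Mr^d$ whenever $r\ge1\ge\e$. Hence, for $R\ge1$,
\[
 \int_{B_R^c}\phi F_\e\le\sum_{j\ge0}(2^jR)^{-d-\alpha}M(2^{j+1}R)^d= CR^{-\alpha}.
\]
Apply (F2) on $B_R$, and then let $R\to\infty$.
\end{proof}

For the rest of the section, fix $\w$ in the set $\Omega_0$ on which {\bf(W1)} and
{\bf(W2)} hold and (F1) holds for the countably many variables $\mu$, $\Theta$ and
$\chi^k:=\I_{\{\theta<1/k\}}$, $k\ge1$. Then $\Pp(\Omega_0)=1$.

For $g\in C_c^1(\R^d)$ we have
\begin{equation}\label{e:carre}
 \int Dg(x,y)^2J(x-y)\,dy\le C\phi(x).
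\end{equation}
Indeed, the left side is bounded because $|Dg|\le C(1\wedge|x-y|)$, and it is
$O(|x|^{-d-\alpha})$ far from the support of $g$. In particular,
$\E^\e(g,g)\le C\int\phi\,\Theta_\e<\infty$.

\subsection{Local convergence of resolvents}

\begin{lemma}\label{L:comp}
Let $\e_n\to0$, and let $v_n\in\F^{\e_n}$ satisfy $0\le v_n\le M$ and
$\E^{\e_n}(v_n,v_n)\le M$ for a constant $M$. Then a subsequence of $\{v_n\}$
converges a.e.\ on $\R^d$.
\end{lemma}

\begin{proof}
Take a smooth probability density $\rho$ supported in $\Gamma\cap B_1$. For
$s\in(0,1)$ put $\rho^s:=s^{-d}\rho(\cdot/s)$, so that
$\rho^s\le\|\rho\|_\infty s^\alpha J$. By {\bf(W1)}, $\kappa_\e(x,y)\ge1/k$ unless
$\chi^k_\e$ equals $1$ at $x$ or at $y$. Thus
\[
 (Dv_n)^2\le k\,\kappa_{\e_n}(Dv_n)^2+M^2\big(\chi^k_{\e_n}(x)+\chi^k_{\e_n}(y)\big).
\]
Multiply by $\rho^s(x-y)$ and integrate over $x\in B_R$, $y\in\R^d$. By Jensen's
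inequality,
\[
 \int_{B_R}|v_n-\rho^s*v_n|^2\le 2M\|\rho\|_\infty\,ks^\alpha
 +2M^2\int_{B_{R+1}}\chi^k_{\e_n}.
\]
The last integral tends to $|B_{R+1}|\,\Pp(\theta<1/k)$. Given $\delta>0$, we can
therefore choose $k$ and then $s$ so that $\|v_n-\rho^s*v_n\|_{L^2(B_R)}<\delta$
for all large $n$. For this $s$ the functions $\rho^s*v_n$ are uniformly bounded
and uniformly Lipschitz, hence precompact in $L^2(B_R)$. As $\delta$ is arbitrary,
$\{v_n\}$ is totally bounded in $L^2(B_R)$ for every $R$. A diagonal argument
gives the subsequence.
\end{proof}

By linearity it suffices to prove \eqref{e:main} for $f\ge0$. Fix $\lambda>0$ and
$0\le f\in C_c(\R^d)$, and set $u_\e:=U^\e_\lambda f$ and $u:=U^K_\lambda f$. Both
functions take values in $[0,\|f\|_\infty/\lambda]$.

\begin{proposition}\label{P:loc}
Every sequence $\e_n\to0$ has a subsequence along which $u_\e\to u$ a.e.
\end{proposition}

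\begin{proof}
Taking $g=u_\e$ in \eqref{e:weak} gives $\E^\e(u_\e,u_\e)\le C\int f\mu_\e\le C$.
By Lemma \ref{L:comp}, $u_\e$ converges a.e.\ to a bounded function $v$ along a
subsequence. All limits in $\e$ below are taken along it.

Fix $g\in C_c^\infty(\R^d)$. For $\eta\in(0,1)$ let
$J^\eta(z):=J(z)\I_{\{\eta<|z|<1/\eta\}}$, and define $\E^{\e,\eta}$ and
$\LL^\eta$ by using $J^\eta$ in place of $J$. The function $Dg(x,y)J^\eta(x-y)$
belongs to $B_c(\R^{2d})$. So {\bf(W2)} and (F2) give
\[
 \E^{\e,\eta}(u_\e,g)\to\frac12\iint Dv\,Dg\,(KJ^\eta)(x-y)\,dx\,dy=-\int v\,\LL^\eta g .
\]
By the Cauchy--Schwarz inequality, {\bf(W1)} and symmetry in $(x,y)$,
\[
 |\E^\e(u_\e,g)-\E^{\e,\eta}(u_\e,g)|^2\le\E^\e(u_\e,u_\e)\int\gamma^\eta\,\Theta_\e,
 \qquad \gamma^\eta(x):=\int Dg(x,y)^2(J-J^\eta)(x-y)\,dy .
\]
By \eqref{e:carre} and Lemma \ref{L:erg},
$\int\gamma^\eta\Theta_\e\to\Ee[\Theta]\int\gamma^\eta$. Now let $\eta\to0$. Then
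$\int\gamma^\eta\to0$ by dominated convergence, and $\LL^\eta g\to\LL g$ in
$L^1(\R^d)$ because
\begin{equation}\label{e:second}
 \|g(\cdot+z)+g(\cdot-z)-2g\|_{L^1}\le C(1\wedge|z|^2).
\end{equation}
Hence $\E^\e(u_\e,g)\to-\int v\,\LL g$. Applying (F2) to the other two terms of
\eqref{e:weak}, we obtain
\[
 \int v\,(\lambda-\LL)g=\int fg\qquad\text{for all }g\in C_c^\infty(\R^d).
\]
Replace $g$ by $g(x-\cdot)$. By Fubini's theorem, which \eqref{e:second}
justifies, the identity becomes $(\lambda-\LL)(v*g)=f*g$. Since $v*g\in C_b^2$,
\eqref{e:dynkin} gives $v*g=U^K_\lambda(f*g)=u*g$. As $g$ is arbitrary, $v=u$ a.e.
\end{proof}

\subsection{Global convergence of resolvents}

\begin{lemma}\label{L:decay}
We have $u\le C\phi$.
\end{lemma}

\begin{proof}
Note that $|\nabla^2\phi|\le C\phi$, and that $\phi(y)\le C\phi(x)$ if $|y-x|\le1$
or $|y|\ge|x|/2$. Since one of $|z|$ and $|x-z|$ is at least $|x|/2$, it follows
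that $\phi*\phi\le C\phi$. Using Taylor's formula for $|z|\le1$, and
$|z|^{-d-\alpha}\le C\phi(z)$ for $|z|>1$, we get
\[
 \int\frac{|\phi(x+z)+\phi(x-z)-2\phi(x)|}{|z|^{d+\alpha}}\,dz
 \le C\big(\phi(x)+\phi*\phi(x)\big)\le C\phi(x).
\]
By scaling, $\psi:=\phi(\cdot/R)$ satisfies
$|\LL\psi|\le C\|K\|_\infty R^{-\alpha}\psi$ with $C=C(d,\alpha)$. Fix $R$ so large
that $(\lambda-\LL)\psi\ge\lambda\psi/2$. As $f\in C_c(\R^d)$, there is $c>0$ with
$f\le c(\lambda-\LL)\psi$. Then \eqref{e:dynkin} gives $u\le c\psi\le C\phi$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T:W}$]
Since $u_\e$ and $u$ are uniformly bounded, we may take $q=1$. By Proposition
\ref{P:loc}, it is enough to prove \eqref{e:main} along sequences for which
$u_\e\to u$ a.e. The first limit then follows by bounded convergence. For the
second, use $|u_\e-u|=u_\e+u-2(u_\e\wedge u)$ and the bound
$\int u_\e\mu_\e\le\lambda^{-1}\int f\mu_\e$ from (F3):
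\begin{equation}\label{e:scheffe}
 \int|u_\e-u|\,\mu_\e\le\int\big(\lambda^{-1}f+u-2(u_\e\wedge u)\big)\mu_\e
 \longrightarrow\int(\lambda^{-1}f-u)=0 .
\end{equation}
The limit holds by Lemma \ref{L:erg}, because $0\le u_\e\wedge u\le u\le C\phi$.
The last equality holds because $\lambda u$ is the convolution of $f$ with a
probability measure.
\end{proof}

\section{Each of assumptions {\bf(A)} and {\bf(B)} implies assumption {\bf(W)}}\label{S:3}

Condition {\bf(W1)} holds with $(\theta,\Theta)=(\Lambda_1,\Lambda_2)$ under
{\bf(A2*)}, and with $(\theta,\Theta)=(\Lambda_1^2,\Lambda_2^2)$ under {\bf(B2*)}.
In view of Theorem \ref{T:W}, only {\bf(W2)} is left to check.

\subsection{Weak convergence of coefficients of summation form}

\begin{proof}[Proof of Theorem $\ref{T:A}$]
For $\zeta=(x,y)\in\R^{2d}$ put $a(\zeta):=\nu(y-x;\tau_x\w)$ and
$a_\e(\zeta):=a(\zeta/\e)$, so that $\kappa_\e(x,y)=a_\e(x,y)+a_\e(y,x)$.
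By stationarity and {\bf(A2*)},
$\Ee[a(\zeta)]=\Ee[\nu(y-x;\cdot)]\le2\Ee[\Lambda_2]$. Thus
$\bar\nu\le2\Ee[\Lambda_2]$ a.e., and we may take $K$ to be bounded. For
$h\in B_c(\R^{2d})$, testing {\bf(A1)}(ii) against $z\mapsto\int h(x,x+z)\,dx$
shows that $\Ee[a_\e]\wto\bar\nu(y-x)$ on $\R^{2d}$. So {\bf(W2)} will follow from
\begin{equation}\label{e:lln}
 a_\e-\Ee[a_\e]\wto0\quad\text{almost surely.}
\end{equation}

\emph{Step 1: the bounded part.} Fix an integer $n\ge1$ and let
$\xi:=a\wedge n-\Ee[a\wedge n]$, so that $|\xi|\le n$. For $h\in B_c(\R^{2d})$ set
\[
 S_h(t):=\int h(\zeta)\,\xi(t\zeta)\,d\zeta,\qquad t\ge1 .
\]
Decreasing $l$ if necessary, we may assume that $l<d$ in \eqref{e:mix}. Writing
$\zeta'=(x',y')$, we get from \eqref{e:mix} and stationarity that
\[
 \Ee[S_h(t)^2]\le C_1(n)\,t^{-l}\iint\frac{|h(\zeta)h(\zeta')|}{|x-x'|^{l}}\,d\zeta\,d\zeta'
 =C(n,h)\,t^{-l}.
\]
With $t_k:=k^{2/l}$ this gives $\Ee\sum_kS_h(t_k)^2<\infty$, so $S_h(t_k)\to0$ a.s.
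For $1\le r\le t_{k+1}/t_k$, a change of variables yields
\[
 |S_h(rt_k)-S_h(t_k)|\le n\,\|r^{-2d}h(\cdot/r)-h\|_{L^1}.
\]
The right side tends to $0$ uniformly in such $r$ as $k\to\infty$, since
$t_{k+1}/t_k\to1$ and dilations are strongly continuous on $L^1$. Hence
$S_h(t)\to0$ a.s.\ as $t\to\infty$. Apply this to a countable $L^1$-dense family of
functions $h$, and note that $|S_h(t)|\le n\|h\|_{L^1}$. We conclude that, outside
one null set, $S_h(t)\to0$ for all $n$ and all $h\in B_c(\R^{2d})$.

\emph{Step 2: the remainder.} Let $F^n:=(\Lambda_2-n/2)^+$. Since $a\le\kappa$,
{\bf(A2*)} gives
\[
 0\le a(x,y)-a(x,y)\wedge n\le F^n(\tau_x\w)+F^n(\tau_y\w).
\]
By Step 1 and (F1), almost surely, for all $n$ and all $h\in B_c(\R^{2d})$,
\begin{align*}
 \limsup_{\e\to0}\Big|\int h\,(a_\e-\Ee[a_\e])\Big|
 &\le\lim_{\e\to0}\iint|h(x,y)|\big(F^n_\e(x)+F^n_\e(y)+2\Ee[F^n]\big)\,dx\,dy\\
 &=4\|h\|_{L^1}\Ee[F^n].
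\end{align*}
As $\Ee[\Lambda_2]<\infty$, we have $\Ee[F^n]\to0$, and \eqref{e:lln} follows.
\end{proof}

\subsection{Weak convergence of coefficients of product form}

\begin{proof}[Proof of Theorem $\ref{T:B}$]
If $F,G\ge0$ are integrable random variables, then almost surely
\begin{equation}\label{e:tensor}
 F_\e(x)\,G_\e(y)\wto\Ee[F]\,\Ee[G]\quad\text{on }\R^{2d}.
\end{equation}
Indeed, let $\w$ satisfy (F1) for $F$ and $G$, and take $h\in B_c(\R^{2d})$ and
$\e_n\to0$. The functions $h_n(x):=\int h(x,y)G_{\e_n}(y)\,dy$ are uniformly
bounded, vanish outside a fixed ball, and converge pointwise to
$\Ee[G]\int h(x,y)\,dy$. So \eqref{e:tensor} follows from (F2).

By {\bf(B)},
$\nu_1(\tau_x\w)\nu_2(\tau_y\w)\le\Lambda_2(\tau_x\w)\Lambda_2(\tau_y\w)$. Hence
\eqref{e:tensor} gives
$\Ee[\nu_1\wedge n]\,\Ee[\nu_2\wedge n]\le(\Ee[\Lambda_2])^2$ for every $n\ge1$.
Neither factor is zero, because $2\nu_1\nu_2=\kappa(0,0;\cdot)\ge\Lambda_1^2>0$ a.s.
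By monotone convergence, $\nu_1$ and $\nu_2$ are integrable. Now \eqref{e:tensor},
applied to the two terms in {\bf(B1)}, gives {\bf(W2)} with
$K=2\,\Ee[\nu_1]\,\Ee[\nu_2]$.
\end{proof}

\end{document}
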